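\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\db}{\overline\partial}

\begin{document}

\title[K\"ahler-Einstein metrics and analytic torsion]
{K\"ahler-Einstein Metrics and the Maximum of the Quillen Norm:
an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,L)$ be a polarized projective manifold such that $c_1(L)$ contains a
K\"ahler-Einstein metric. M\"uller and Wendland showed that this metric
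maximizes a certain Quillen norm $\cQ_L$. We give a short proof of their
theorem. After the anomaly formula has been applied, it needs only the mean
value inequality, the leading term of the Hilbert polynomial and Bochner's
formula. The main tool is an explicit smooth path of K\"ahler potentials.
No nonlinear equation is solved, and neither pluripotential theory nor the
expansion of the Bergman kernel is used.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

On a closed surface, the determinant of the Laplacian is maximized, among
conformal metrics of a given area, by the metrics of constant curvature
\cite{OPS}. M\"uller and Wendland \cite{MW} found an analogue for a connected
projective manifold $X$ of dimension $n$ with an ample line bundle $L$. Let
$\omega\in c_1(L)$ be a K\"ahler form and $\K_\omega$ the set of K\"ahler
metrics in its class. Put $\kappa_1=c_1(X)\cdot c_1(L)^{n-1}$ and
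$\kappa_2=c_1(L)^n$, and consider the virtual bundle
$$\E=4(n+1)\kappa_2\,(L-L^{-1})^{\otimes n}
-n\kappa_1\,(L-L^{-1})^{\otimes(n+1)}.$$
Fix a nonzero vector $v$ in its determinant line $\lambda(\E)$. Given
$g\in\K_\omega$, choose a hermitian metric on $L$ whose Chern form is the
K\"ahler form of $g$. The two metrics define a Quillen norm on
$\lambda(\E)$, and we set
$$\cQ_L(g)=\|v\|_Q .$$
This is the functional whose variation is given by \cite[Theorem 6.1]{MW}.
The definition printed there has an additional exponent $(-1)^n$, which must
be omitted; see Remark \ref{r2.2}. Our aim is to prove
\cite[Theorem 0.1]{MW} in the following form.

\begin{thm}\label{th0.1}
Suppose that the set $\K_{KE}$ of K\"ahler-Einstein metrics in $\K_\omega$
is not empty. Then $\cQ_L$ has an absolute maximum on $\K_\omega$, and the
set on which it is attained is exactly $\K_{KE}$. If $c_1(X)\le0$, this set
is a single point.
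\end{thm}

Up to constants, $-\log\cQ_L$ is Mabuchi's K-energy. For $c_1(X)\le0$ the
proof in \cite{MW} uses the convergence of the K\"ahler-Ricci flow \cite{C},
but it is well known that Jensen's inequality suffices (see \cite{Ch},
\cite{T}). The difficulty lies in the case $c_1(X)>0$, for which there are
three main approaches.

The first, quoted in \cite{MW}, is due to Bando and Mabuchi \cite{BM},
\cite{Ba}. It rests on the continuity method for Monge-Amp\`ere equations
and on the K\"ahler-Ricci flow. The second, due to Berman \cite{B2} and
Berndtsson \cite{Be2}, joins two metrics by a weak geodesic and uses the
convexity of the Ding functional. It requires a solution of the homogeneous
Monge-Amp\`ere equation, pluripotential theory to show that the energy is
affine along it, and a convexity theorem for nonsmooth metrics. One may also
use the convexity of the K-energy itself along weak geodesics \cite{BB2};
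see \cite[Proposition 5.1]{FZ} for a recent instance. The third approach,
due to Donaldson \cite{D} and Li \cite{Li}, is finite dimensional. It
requires the asymptotic expansion of the Bergman kernel, with derivatives
and with its second coefficient. These methods also give results that we do
not address, such as uniqueness modulo automorphisms or the case of constant
scalar curvature.

The proof below is closest to the last two approaches, but dispenses with
the analytic theorems on which they rest. From \cite{B2} and \cite{Be2} we
take the use of the Ding functional, and from \cite{Li} the idea that an
almost critical starting point is enough. In place of a geodesic we use the
path
\begin{equation}\label{0.1}
u_t=\frac1k\log\Bigl(1+\sum_j e^{ka_jt}|s_j|^2\Bigr),
\end{equation}
where $(s_j)$ is an orthonormal basis of $H^0(X,L^k)$ and $a_j\ge0$.
Without the term $1$ this is a Bergman geodesic \cite{PS}; the Ding
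functional was studied along such paths in \cite[\S7]{BBGZ}. The point of
this paper is that, because of the term $1$ and the sign of the $a_j$,
everything one needs about (\ref{0.1}) follows from an \emph{upper} bound
for the Bergman function, and this bound is just the mean value inequality.
Since the path is smooth, convexity along it follows by differentiating
twice.

In section 1 we fix notation. In section 2 we compute $\cQ_L$ from the
anomaly formula of \cite{BGS}, an identity which holds for arbitrary
K\"ahler metrics and is our only input beyond textbook material. In section
3 we study the path (\ref{0.1}) on any polarized manifold. In section 4 we
add the Einstein condition and prove the theorem.

\section{Preliminaries}

Write $dd^c=\frac{i}{2\pi}\partial\db$ and choose a hermitian metric $h$ on
$L$ with Chern form $\omega$. Thus a local holomorphic frame has squared
norm $e^{-w}$, where the weight $w$ satisfies $dd^cw=\omega$. Put
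$$\cH_\omega=\{\varphi\in C^\infty(X,\R)\mid
\omega_\varphi:=\omega+dd^c\varphi>0\}.$$
By the $\partial\db$-lemma, $\K_\omega=\cH_\omega/\R$. The Chern form of
$he^{-\varphi}$ is $\omega_\varphi$. The volume forms
$\mu_\varphi=\omega_\varphi^n/\kappa_2$ have mass one, and we write
$\mu=\mu_0$.

For a holomorphic hermitian bundle $W$, the Quillen norm on
$\lambda(W)=\bigotimes_q(\det H^q(X,W))^{(-1)^{q+1}}$ is the $L^2$-norm
multiplied by the Ray-Singer torsion
$\prod_q(\det\Delta^W_{0,q})^{(-1)^{q+1}q/2}$. Both the line and the norm
extend multiplicatively to virtual bundles. We write $\cQ_L(\varphi)$ for
the Quillen norm of $v$ with respect to $(\omega_\varphi,he^{-\varphi})$.

If $\nu$ is a volume form with density $p$ in holomorphic coordinates, then
$\rho(\nu)=-dd^c\log p$ is a global form representing $c_1(X)$. The metric
$\omega_\varphi$ is K\"ahler-Einstein if and only if
$$\rho(\mu_\varphi)=\gamma\,\omega_\varphi,\qquad
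\gamma:=\kappa_1/\kappa_2,$$
the value of the constant being forced by cohomology. In that case
$c_1(X)=\gamma c_1(L)$ has the sign of $\gamma$.

For $\varphi\in\cH_\omega$ define
$$m(t)=\int_X\varphi\,d\mu_{t\varphi}\quad(0\le t\le1),\qquad
E(\varphi)=\int_0^1m(t)\,dt.$$
Then $E(\varphi+c)=E(\varphi)+c$ for $c\in\R$. Integration by parts gives
\begin{equation}\label{1.1}
\begin{split}
m'(t)&=\frac n{\kappa_2}\int_X\varphi\,dd^c\varphi\wedge
\omega_{t\varphi}^{n-1}\\
&=-\frac n{2\pi\kappa_2}\int_Xi\,\partial\varphi\wedge\db\varphi\wedge
\omega_{t\varphi}^{n-1},
\end{split}
\end{equation}
so $m$ is strictly decreasing unless $\varphi$ is constant. For volume forms
$\nu,\nu'$ of mass one put $H(\nu|\nu')=\int_X\log(\nu/\nu')\,d\nu$. By
Jensen's inequality, $H(\nu|\nu')\ge0$, with equality only if $\nu=\nu'$.

For $u\in\cH_\omega$ write
$\omega_u=\frac i{2\pi}\sum g_{\alpha\bar\beta}\,dz_\alpha\wedge
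d\bar z_\beta$, and let $|\db f|_u$ be the norm defined by
$(g_{\alpha\bar\beta})$. Thus
$|\db f|_u^2=\sum|\partial f/\partial\bar z_\alpha|^2$ at a point where
$g_{\alpha\bar\beta}=\delta_{\alpha\beta}$. A \emph{subgeodesic} will mean a
smooth path $u_t\in\cH_\omega$, $0\le t\le1$, such that
\begin{equation}\label{1.2}
\ddot u_t\ge|\db\dot u_t|_{u_t}^2 .
\end{equation}

\section{The variational formula}

Let $g_t$ be a smooth family of K\"ahler metrics and, independently of it,
let $he^{-\psi_t}$ be a smooth family of metrics on $L$. Put
$\theta_t=\omega+dd^c\psi_t$ and $U_t=g_t^{-1}\dot g_t$, and let $R_t$ be
$\frac i{2\pi}$ times the curvature of $(T^{1,0}X,g_t)$. For $l\in\Z$ and
$0\ne v_l\in\lambda(L^l)$, the anomaly formula of Bismut, Gillet and Soul\'e
\cite[Theorem 1.22]{BGS} reads
\begin{equation}\label{2.1}
\frac d{dt}\log\|v_l\|_Q^2=\int_X\frac\partial{\partial b}\Big|_{b=0}
\Td(R_t-bU_t)\,e^{l(\theta_t+b\dot\psi_t)},
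\end{equation}
where $\Td(A)=\det\bigl(A/(1-e^{-A})\bigr)=1+\frac12\Tr A+\cdots$. Changing
the two metrics one after the other leads directly to the familiar
expression of the K-energy by entropy and energy \cite{Ch}, \cite{T}.

\begin{prop}\label{p2.1}
Let $\omega$ be K\"ahler-Einstein and put $C=2^n(n+1)\kappa_2^2$. Then for
all $\varphi\in\cH_\omega$ we have
$\cQ_L(\varphi)=\cQ_L(0)\,e^{-CM(\varphi)}$, where
\begin{equation}\label{2.2}
M(\varphi)=H(\mu_\varphi|\mu)
-\gamma\Bigl(E(\varphi)-\int_X\varphi\,d\mu_\varphi\Bigr).
\end{equation}
In particular, $\cQ_L(\varphi)$ depends only on $\omega_\varphi$.
\end{prop}

\begin{proof}
Summing (\ref{2.1}) over the terms of $\E$ replaces the exponential by
$P(x)$, where $x=\theta_t+b\dot\psi_t$ and
\begin{align*}
P(x)&=4(n+1)\kappa_2(e^x-e^{-x})^n-n\kappa_1(e^x-e^{-x})^{n+1}\\
&=2^{n+1}\kappa_2\bigl(2(n+1)x^n-n\gamma x^{n+1}\bigr)+O(x^{n+2}).
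\end{align*}
Give degree one to $b$ and to $2$-forms. Only the part of
$\Td(R_t-bU_t)P(x)$ of degree $n+1$ contributes, and it equals
$$2^{n+1}\kappa_2\bigl((n+1)\Tr(R_t-bU_t)\,x^n-n\gamma x^{n+1}\bigr).$$
Therefore
\begin{equation}\label{2.3}
\frac d{dt}\log\|v\|_Q=\frac C{\kappa_2}\int_X
\Bigl(n\dot\psi_t(\Tr R_t-\gamma\theta_t)\wedge\theta_t^{n-1}
-\Tr U_t\,\theta_t^n\Bigr).
\end{equation}

First keep the K\"ahler form $\omega$ fixed and let $\psi_t=t\varphi$. Then
$U_t=0$ and $\Tr R_t-\gamma\theta_t=-\gamma t\,dd^c\varphi$. By (\ref{1.1}),
$\log\|v\|_Q$ changes by
$$-C\gamma\int_0^1t\,m'(t)\,dt=C\gamma\bigl(E(\varphi)-m(1)\bigr).$$
Next keep $\psi_t=\varphi$ fixed and let $g_t$ have K\"ahler form
$\omega_{t\varphi}$. Then $\Tr U_t=\partial_t\log(\mu_{t\varphi}/\mu)$, so
$\log\|v\|_Q$ changes by $-CH(\mu_\varphi|\mu)$. The two changes add up to
$-CM(\varphi)$.
\end{proof}

\begin{remark}\label{r2.2}
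Let $g_t$ have K\"ahler form $\theta_t$ and scalar curvature $s$, with mean
value $s_0$, and let $\psi_t=2\pi\varphi_t$. Then the right side of
(\ref{2.3}) is
$$2^{n-1}(n+1)\kappa_2\int_X\dot\varphi_t(s-s_0)\,\theta_t^n.$$
Thus, in every dimension, it is $\|v\|_Q$ that satisfies the formula of
\cite[Theorem 6.1]{MW}. The exponent $(-1)^n$ in \cite{MW} offsets a sign
which enters the proof of that formula when $L^{-1}-L$ is written for
$L-L^{-1}$. For even $n$ it makes no difference. For odd $n$, keeping it
would turn the maximum into a minimum.
\end{remark}

\section{Algebraic manifolds}

In this section $\omega$ is any K\"ahler form in $c_1(L)$. We fix
$\varphi\in\cH_\omega$ with $\varphi\ge0$. All error terms refer to
$k\to\infty$ and are uniform on $X\times[0,1]$. Since $L$ is ample,
\begin{equation}\label{3.1}
N:=\dim H^0(X,L^k)=\frac{\kappa_2}{n!}\,k^n+O(k^{n-1})
\end{equation}
(see \cite[\S1.2]{La}). Let $|s|$ be the pointwise norm given by $h^k$. For
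$0\le t\le1$ we equip $H^0(X,L^k)$ with the hermitian norm
$$\|s\|_t^2=\int_X|s|^2e^{-kt\varphi}\,d\mu .$$
The Bergman function is $B_t=\sum_j|\sigma_j|^2e^{-kt\varphi}$, where
$(\sigma_j)$ is any orthonormal basis for this norm. By the Cauchy-Schwarz
inequality, $B_t(x)$ is the maximum of $|s(x)|^2e^{-kt\varphi(x)}$ over
$\|s\|_t=1$. The following lemma is the simplest case of Berman's local
Morse inequalities \cite{B1}.

\begin{lem}\label{l3.1}
There are positive numbers $\varepsilon_k\to0$ such that
$$B_t\,\mu\le(1+\varepsilon_k)N\mu_{t\varphi},\qquad0\le t\le1.$$
In particular, $B_t=O(k^n)$.
\end{lem}

\begin{proof}
Given $(x,t)$, choose coordinates $z$ centered at $x$ and a frame of $L$ in
which $he^{-t\varphi}$ has weight
\begin{equation}\label{3.2}
w=|z|^2+O(|z|^3).
\end{equation}
They are obtained from one of finitely many fixed charts and frames by an
affine change of coordinates and by multiplying the frame with the
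exponential of a quadratic polynomial. By compactness, the size of the chart
and all error terms can be taken uniform in $(x,t)$.

Let $dV$ be Lebesgue measure and $q=(\mu/\mu_{t\varphi})(x)$. On the ball
$D=\{|z|<k^{-2/5}\}$ we have
$$kw=k|z|^2+o(1),\qquad d\mu=(1+o(1))\frac{n!\,q}{\pi^n\kappa_2}\,dV.$$
Represent a section $s$ by a holomorphic function $f$. The mean of $|f|^2$
over any sphere about $0$ is at least $|f(0)|^2$. Hence
\begin{align*}
\|s\|_t^2&\ge(1-o(1))\frac{n!\,q}{\pi^n\kappa_2}\,|f(0)|^2
\int_De^{-k|z|^2}dV\\
&=(1-o(1))\frac{n!\,q}{\kappa_2k^n}\,|s(x)|^2e^{-kt\varphi(x)}.
\end{align*}
By (\ref{3.1}) this gives $qB_t(x)\le(1+o(1))N$.
\end{proof}

\begin{prop}\label{p3.2}
There is a sequence of subgeodesics $u_t=u_t^{(k)}$ such that
\begin{enumerate}
\item[1)] $u_0=o(1)$ and $u_1\le\varphi+o(1)$;
\item[2)] $\dot u_0\ge0$ and $\int_X\dot u_0\,d\mu\ge E(\varphi)-o(1)$.
\end{enumerate}
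\end{prop}

\begin{proof}
Choose a basis $s_1,\dots,s_N$ which is orthonormal for $\|\cdot\|_0$ and
orthogonal for $\|\cdot\|_1$, and write $\|s_j\|_1^2=e^{-ka_j}$. Since
$\varphi\ge0$, we have $a_j\ge0$. Define $u_t$ by (\ref{0.1}).

To see that this is a subgeodesic, fix $k$ and a point $x$. Choose
coordinates and a frame at $x$ in which the weight $w$ of $h$ satisfies
(\ref{3.2}), and let $f_j$ represent $s_j$. Put $t=\tau+\bar\tau$ with
$\tau\in\C$. Since $e^{kw}=1+k|z|^2+O(|z|^3)$, we have
$$k(w+u_t)=\log\Bigl(e^{kw}+\sum_j|e^{ka_j\tau}f_j|^2\Bigr)
=\log(1+|\Phi|^2)+O(|z|^3),$$
where
$$\Phi(z,\tau)=\bigl(\sqrt k\,z,\;e^{ka_1\tau}f_1(z),\dots,
e^{ka_N\tau}f_N(z)\bigr).$$
The map $\Phi$ is holomorphic, and it is an immersion for fixed $\tau$. The
function $\log(1+|\zeta|^2)$ is strictly plurisubharmonic on $\C^{n+N}$. So
at $z=0$ the complex Hessian of $w+u_t$ in $(z,\tau)$,
$$\begin{pmatrix}
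\partial_\alpha\partial_{\bar\beta}(w+u_t)&\partial_\alpha\dot u_t\\
\partial_{\bar\beta}\dot u_t&\ddot u_t
\end{pmatrix},$$
is positive semidefinite, and its upper left block is positive definite. The
latter means $\omega_{u_t}>0$, and the nonnegativity of the Schur complement
is (\ref{1.2}).

The sections $e^{ka_j/2}s_j$ are orthonormal for $\|\cdot\|_1$. Using
$\varphi\ge0$ again, we get
\begin{align*}
u_0&=\frac1k\log(1+B_0),\\
u_1&=\frac1k\log(1+e^{k\varphi}B_1)\le\varphi+\frac1k\log(1+B_1).
\end{align*}
As $0\le B_t=O(k^n)$, this proves 1).

Next, $\dot u_0=\sum_ja_j|s_j|^2/(1+B_0)\ge0$, and Lemma \ref{l3.1} with
$t=0$ gives
\begin{equation}\label{3.3}
\int_X\dot u_0\,d\mu\ge\frac{\sum_ja_j}{1+(1+\varepsilon_k)N}.
\end{equation}
We compute $\sum a_j$ as in \cite{D}. Let $G_t$ be the Gram matrix of
$(s_j)$ for $\|\cdot\|_t$. Then $\det G_0=1$ and $\det G_1=e^{-k\sum a_j}$.
Evaluating the trace in an orthonormal basis for $\|\cdot\|_t$, we find
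$$\frac d{dt}\log\det G_t=\Tr(G_t^{-1}\dot G_t)
=-k\int_X\varphi B_t\,d\mu.$$
By Lemma \ref{l3.1}, the measure
$(1+\varepsilon_k)\mu_{t\varphi}-N^{-1}B_t\mu$ is nonnegative. Its mass is
$\varepsilon_k$, because $\int_XB_t\,d\mu=N$. So the integral of $\varphi$
against it is at most $\varepsilon_k\max\varphi$, and
$$\frac1N\sum_ja_j=\frac1N\int_0^1\!\!\int_X\varphi B_t\,d\mu\,dt
\ge(1+\varepsilon_k)E(\varphi)-\varepsilon_k\max\varphi.$$
Together with (\ref{3.3}) this proves 2).
\end{proof}

\begin{remark}
An upper bound for the Bergman function is also paired with an initial
velocity of one sign in \cite[\S2.2]{BB1} and \cite[\S4]{Z}. There the path
is a weak geodesic.
\end{remark}

\section{K\"ahler-Einstein metrics}

From now on $\omega$ is K\"ahler-Einstein. Suppose first that $\gamma>0$.
For $u\in\cH_\omega$ put
$$F(u)=-\frac1\gamma\log\int_Xe^{-\gamma u}\,d\mu,\qquad
\nu_u=e^{-\gamma(u-F(u))}\mu.$$
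The functional $F$ is increasing, $F(0)=0$, and $F(u+c)=F(u)+c$. The
difference $F-E$ is the Ding functional. The volume form $\nu_u$ has mass
one, and the Einstein equation $\rho(\mu)=\gamma\omega$ gives
\begin{equation}\label{4.1}
\rho(\nu_u)=\gamma\,\omega_u.
\end{equation}
The next lemma is the smooth case of Berndtsson's convexity theorem
\cite{Be1}. We include the standard proof, which goes through Futaki's
eigenvalue estimate \cite{Fu}.

\begin{lem}\label{l4.1}
If $\gamma>0$ and $u_t$ is a subgeodesic, then
$$F(u_1)\ge F(u_0)+\int_X\dot u_0\,d\nu_{u_0}.$$
\end{lem}

\begin{proof}
Differentiation gives $\frac d{dt}F(u_t)=\int_X\dot u_t\,d\nu_{u_t}=:c_t$
and
$$\frac{d^2}{dt^2}F(u_t)
=\int_X\bigl(\ddot u_t-\gamma(\dot u_t-c_t)^2\bigr)\,d\nu_{u_t}.$$
We show that this is nonnegative. By (\ref{1.2}) it suffices to prove, for
$u\in\cH_\omega$ and smooth $f$, that
\begin{equation}\label{4.2}
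\gamma\int_X|f|^2\,d\nu_u\le\int_X|\db f|_u^2\,d\nu_u
\qquad\text{if}\quad\int_Xf\,d\nu_u=0.
\end{equation}
Write $\nu_u=e^{-\psi}\mu_u$. Subscripts on functions denote covariant
derivatives for $\omega_u$, in a frame with
$g_{\alpha\bar\beta}=\delta_{\alpha\beta}$. If $r_{\alpha\bar\beta}$ is the
Ricci tensor, then (\ref{4.1}) says that
$r_{\alpha\bar\beta}+\psi_{\alpha\bar\beta}=\gamma\delta_{\alpha\beta}$. The
operator
$$\square f=\db^*\db f
=-\sum_\alpha(\nabla_\alpha-\psi_\alpha)f_{\bar\alpha}$$
on complex functions is elliptic and self-adjoint in $L^2(\nu_u)$, and its
kernel consists of the constants. Let $f$ be an eigenfunction with
eigenvalue $\sigma>0$. Applying $\nabla_{\bar\beta}$ and commuting
derivatives, we obtain
$$\sigma f_{\bar\beta}
=-\sum_\alpha(\nabla_\alpha-\psi_\alpha)f_{\bar\alpha\bar\beta}
+\sum_\alpha(r_{\alpha\bar\beta}+\psi_{\alpha\bar\beta})f_{\bar\alpha}.$$
The last sum is $\gamma f_{\bar\beta}$. Take the inner product with $\db f$
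and integrate by parts, using
$f_{\bar\alpha\bar\beta}=f_{\bar\beta\bar\alpha}$. The result is
$$(\sigma-\gamma)\int_X|\db f|_u^2\,d\nu_u
=\int_X\sum_{\alpha,\beta}|f_{\bar\alpha\bar\beta}|^2\,d\nu_u\ge0.$$
Hence $\sigma\ge\gamma$, and (\ref{4.2}) follows by expansion in
eigenfunctions.
\end{proof}

The inequality of Ding and Tian \cite{DT} is now immediate.

\begin{prop}\label{p4.2}
If $\gamma>0$, then $F(\varphi)\ge E(\varphi)$ for all
$\varphi\in\cH_\omega$.
\end{prop}

\begin{proof}
Adding a constant, we may assume that $\varphi\ge0$. Take $u_t$ from
Proposition \ref{p3.2}. By 1) we have $F(u_1)\le F(\varphi)+o(1)$ and
$F(u_0)=o(1)$, and also $\nu_{u_0}\ge(1-o(1))\mu$. So Lemma \ref{l4.1} and
2) give
$$F(\varphi)+o(1)\ge\int_X\dot u_0\,d\nu_{u_0}
\ge(1-o(1))\int_X\dot u_0\,d\mu\ge E(\varphi)-o(1).$$
Now let $k\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th0.1}]
Take for $\omega$ the K\"ahler form of an arbitrary element of $\K_{KE}$,
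and let $\varphi\in\cH_\omega$. By Proposition \ref{p2.1},
$\cQ_L(\varphi)=\cQ_L(0)e^{-CM(\varphi)}$ with $C>0$.

Let $c_1(X)\le0$, so that $\gamma\le0$, and suppose that $\varphi$ is not
constant. Then $m$ is strictly decreasing. It follows that
$E(\varphi)>m(1)$, and also that $\mu_\varphi\ne\mu$, since $m(1)\ne m(0)$.
By (\ref{2.2}),
$$M(\varphi)\ge H(\mu_\varphi|\mu)>0.$$
Thus $\omega$ is the only point at which $\cQ_L$ is maximal. As $\omega$ was
arbitrary in $\K_{KE}$, this set has one element.

Let $c_1(X)>0$, so that $\gamma>0$. By the definition of $\nu_\varphi$,
formula (\ref{2.2}) can be written as
$$M(\varphi)=H(\mu_\varphi|\nu_\varphi)
+\gamma\bigl(F(\varphi)-E(\varphi)\bigr).$$
Both terms are nonnegative, the second by Proposition \ref{p4.2}. So $\cQ_L$
attains its absolute maximum at $\omega$, that is, at every point of
$\K_{KE}$. Conversely, if the maximum is attained at $\omega_\varphi$, then
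$M(\varphi)=0$ and hence $\mu_\varphi=\nu_\varphi$. By (\ref{4.1}),
$\rho(\mu_\varphi)=\gamma\omega_\varphi$, so $\omega_\varphi$ is
K\"ahler-Einstein.
\end{proof}

\end{document}
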